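\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[margin=1 in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\inv}{^{-1}}
\newcommand{\Ah}{\widehat{A}_n}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\MX}{\mathcal{M}_X}
\newcommand{\GL}{\mathcal{GL}}
\newcommand{\nks}{\widetilde{N_k}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introdiff}{Lemma \ref{lem:diff}}
\newtheorem*{introloc}{Theorem \ref{thm:loc}}
\newtheorem*{introformal}{Theorem \ref{thm:formal}}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\title{Lower central series of associative algebras\\ via differential operators}
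\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Jordan and Orem proved that the lower central series quotients $N_k(A)$ of an
associative algebra commute with localization, and that for locally free $A$
they can be recovered from $X=\Spec A_{ab}$ by formal geometry. We give short
proofs of both theorems. They rest on one observation: on a Lie nilpotent
algebra, every map $y\mapsto pyq$ is a differential operator. Localization then
reduces to the binomial formula, and holds for any algebra and any
multiplicative set. The comparison with formal geometry is given by an explicit
formula, and is checked on fibers.
\end{abstract}

\section{Introduction}
In \cite{JO}, Jordan and Orem show that the lower central series of a
non-commutative algebra is governed by the geometry of its abelianization. For
an algebra $A$, put
$$L_1:=A,\quad L_k:=[A,L_{k-1}],\quad M_k:=AL_kA=AL_k,\quad N_k:=M_k/M_{k+1},$$
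and let $X:=\Spec(A/M_2)$. In the language of Kapranov \cite{K}, the $N_k$ are
layers of a non-commutative thickening of $X$.

The subject began with the free algebra $A_n=\C\langle t_1,\dots,t_n\rangle$.
Feigin and Shoikhet \cite{FS} identified $A_n/M_3$ with the even differential
forms on $\C^n$, and Etingof, Kim and Ma \cite{EKM} deduced that vector fields
act on each $N_k(A_n)$. The two theorems of \cite{JO} carry this picture to other
algebras. The first says that $N_k(A)$ is Zariski local on $X$. The second,
which confirms a conjecture of Etingof, builds $N_k(A)$ out of $X$ alone when $A$
is locally free. These results are applied in \cite{CFZ} and developed further in
\cite{O}. Shorter proofs of many theorems on lower central series appear in
\cite{AE}, but for these two we know of no proofs besides the original ones.

The purpose of this paper is to give simpler proofs of both. In Section
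\ref{sec:prelim} we recall that $a\star b:=\frac12(ab+ba)$ makes $A/M_3$ a
commutative algebra $A_\star$, and each $N_k(A)$ a module over it. By a
\emph{$k$-word} we mean a non-commutative polynomial
$$P(y_1,\dots,y_m)=w_0[w_1,[w_2,\dots[w_{k-1},w_k]\dots]],$$
where the $w_i$ are monomials, possibly empty, and each variable occurs exactly
once in $w_0w_1\cdots w_k$. Our basic tool is:

\begin{introdiff}
Every $k$-word defines a map $A_\star\times\dots\times A_\star\to N_k(A)$ which
is a differential operator of order less than $2k-1$ in each argument.
\end{introdiff}

Differential operators extend to fractions. In Section \ref{sec:loc}, the usual
reason for this gives the first theorem, \cite[Theorem 3.1]{JO}, without the
hypotheses on $A$ and $S$ made there:

\begin{introloc}
For any algebra $A$ and any multiplicative subset $S\subset A$, the action map
$$A_\star[S\inv]\otimes_{A_\star}N_k(A)\to N_k(A[S\inv])$$
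is an isomorphism.
\end{introloc}

Section \ref{sec:formal} concerns the following algebras. Write $\Ah$ for the
degree completion of $A_n$.

\begin{defn}[\cite{JO}]
A finitely generated algebra $A$ is \emph{locally free of rank $n$} if its
completion at the preimage of each maximal ideal $\m_x\subset A/M_2$ is
isomorphic to $\Ah$.
\end{defn}

In this case $X$ is smooth, and formal geometry turns $N_k(\Ah)$ into a vector
bundle $\GL_X(N_k(\Ah))$. To regard $N_k(A)$ as a sheaf $\nks(A)$ of modules on
$X$, rather than on $\Spec A_\star$, one needs a splitting
$\sigma:\mathcal O(X)\to A_\star$. In \cite{JO} this choice is implicit in the
identification of $A_\star$ with even forms (see Example \ref{ex:choice}).
Splittings exist, and we prove the second theorem, \cite[Theorem 4.26]{JO}, for
every one of them:

\begin{introformal}
If $A$ is locally free of rank $n$, there is an isomorphism of vector bundles
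$\nks(A)\cong\GL_X(N_k(\Ah))$, which on global sections is an isomorphism of
$U(\Vect(X))\ltimes\mathcal O(X)$-modules.
\end{introformal}

The isomorphism replaces each argument of a $k$-word by its Taylor series. It is
bijective because the value of a differential operator at a point depends only on
a Taylor polynomial of its argument.

In \cite{JO}, a denominator is moved out of a commutator two brackets at a time,
with separate arguments for odd and even $k$. That calculation uses the
Bapat--Jordan inclusions $M_iM_j\subset M_{i+j-1}$ and $[A,M_i]\subset L_{i+1}$
for odd $i$ \cite{BJ}, the Feigin--Shoikhet isomorphism, Jennings' nilpotence
theorem \cite{Jen}, and Kapranov's localization theorem for the NC-filtration.
The second theorem is then derived from the first by comparing completions. Here
neither theorem depends on the other, and no comparison of completions is needed.
Of the results just listed we keep only the Feigin--Shoikhet isomorphism, which
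defines the action on $N_k(\Ah)$ appearing in the statement of Theorem
\ref{thm:formal}.

\subsection*{Acknowledgments}
The algebra $A_\star$, both theorems, and the plan of comparing the two sides of
Theorem \ref{thm:formal} by lifting formal coordinate systems are due to Jordan
and Orem. Lemma \ref{lem:M3} is known from \cite{FS,GL,EKM}; we include a direct
proof. Differential operators were used to describe the product on smooth
thickenings by Kapranov \cite[Section 3]{K} and Corti\~nas \cite{C}. Their
extension to fractions is classical, and is applied to localization of deformation
quantizations in \cite{ABH}.

\section{Preliminaries}\label{sec:prelim}
Algebras are unital and over $\C$, and points are closed points. We write
$R:=A/M_2=\mathcal O(X)$, we let $\pi$ denote the projection from $A$ or $A/M_3$
to $R$, and we abbreviate $[a_1,[a_2,\dots[a_{k-1},a_k]\dots]]$ to
$[a_1,\dots,a_k]$.

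\subsection{The commutative product on $A/M_3$}

\begin{prop}[\cite{JO}]\label{prop:star}
The operation $a\star b=\frac12(ab+ba)$ makes $A/M_3$ a commutative associative
algebra $A_\star$, and makes $N_k(A)$ an $A_\star$-module generated by the image
of $L_k$.
\end{prop}

This will follow from:

\begin{lem}\label{lem:M3}
The class of $a_0[a_1,\dots,a_k]$ in $N_k$ depends only on the classes of the
$a_i$ in $A/M_3$.
\end{lem}
\begin{proof}
We may assume $k\geq2$. For $q\in L_2$ and $p=[a,b]$, the identities
$$a[b,q]=[b,aq]+pq,\qquad [c,pq]=[cp,q]+[qc,p]$$
give $[c,a[b,q]]\in L_3$. Thus $[A,M_3]\subset L_3$, and by the Jacobi identity
$[L_j,M_3]\subset L_{j+2}$. Hence $[a_1,\dots,a_k]\in L_{k+1}$ as soon as one
entry lies in $M_3$. If instead $a_0\in M_3$, put $u=[a_2,\dots,a_k]$; then
$a_0[a_1,u]=[a_0a_1,u]-[a_0,u]a_1\in M_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:star}]
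The associator $(a\star b)\star c-a\star(b\star c)=\frac14[b,[a,c]]$ lies in
$M_3$. For $l\in L_k$ we have $a\star(cl)=(a\star c)l$ in $N_k$. By Lemma
\ref{lem:M3}, the action is therefore well defined, and inherits associativity
from $A_\star$. Taking $c=1$ shows that $L_k$ generates.
\end{proof}

\subsection{Commutators as differential operators}
Let $\mu_c$ denote the operator $y\mapsto c\star y$. Recall that a linear map $D$
from $A_\star$ to an $A_\star$-module is a \emph{differential operator of order
less than $r$} if $[\mu_{c_1},\dots,\mu_{c_r},D]=0$ for all $c_1,\dots,c_r$.
Written out, with $c_J$ the $\star$-product of the $c_j$ for $j\in J$, this reads:
\begin{equation}\label{eq:diff}
D(c_1\star\dots\star c_r\star y)
=\sum_{\emptyset\neq J\subset\{1,\dots,r\}}(-1)^{|J|+1}\,c_J\star D(c_{J^c}\star y).
\end{equation}

\begin{lem}\label{lem:diff}
Every $k$-word defines a map $A_\star\times\dots\times A_\star\to N_k(A)$ which
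is a differential operator of order less than $2k-1$ in each argument.
\end{lem}
\begin{proof}
The map is well defined by Lemma \ref{lem:M3}. As a function of one argument, it
is induced by a linear combination of operators $T_{p,q}:y\mapsto pyq$ on $A$. We
have:
$$[\mu_c,T_{p,q}]=\tfrac12\left(T_{[c,p],q}-T_{p,[c,q]}\right).$$
After $2k-1$ such commutators, either $p$ or $q$ has been bracketed at least $k$
times in each term. So each term takes values in $M_{k+1}$.
\end{proof}

\subsection{Finiteness and splittings}
\begin{defn}
A \emph{splitting} is an algebra homomorphism $\sigma:R\to A_\star$ with
$\pi\sigma=\mathrm{id}$. It makes $N_k(A)$ an $R$-module. For a $k$-word $P$ and
$f_1,\dots,f_m\in R$, we put
$$P_\sigma(f_1,\dots,f_m):=P(\sigma f_1,\dots,\sigma f_m)\in N_k(A).$$
\end{defn}

The first two parts of the next proposition are known (see \cite{Jen,EKM,JO}).

\begin{prop}\label{prop:finite}
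Let $A$ be finitely generated. Then:
\begin{enumerate}[(1)]
\item The algebra $A_\star$ is finitely generated, and its ideal $I:=M_2/M_3$ is
nilpotent.
\item The $A_\star$-module $N_k(A)$ is finitely generated.
\item For any splitting $\sigma$, the $R$-module $N_k(A)$ is finitely generated,
and is spanned over $\C$ by the elements $P_\sigma(f_1,\dots,f_m)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Choose finitely many generators $a_i$ of $A/M_3$, and put $c_{ij}=[a_i,a_j]$.
Let $C$ be the $\star$-subalgebra generated by the $a_i$ and the $c_{ij}$. The
bracket is a derivation of $\star$ in each argument, and the $c_{ij}$ are central,
so $[C,C]\subset\sum C\star c_{ij}$. Thus $C$ is closed under the product
$ab=a\star b+\frac12[a,b]$. So $C=A_\star$, and the $c_{ij}$ generate $I$. They
have square zero, as $2c_{ij}^2=[a_i,[a_i,a_j^2]]=0$.

(2) The module is generated by the brackets $[b_1,\dots,b_k]$ of
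$\star$-monomials in the generators of $A_\star$. By Lemma \ref{lem:diff} and
\eqref{eq:diff}, monomials of degree less than $2k-1$ suffice.

(3) Since $[a,b\star c_{ij}]=[a,b]\star c_{ij}$, we have $[A,I]\subset I^2$. So
$c'_{ij}:=[\sigma\pi a_i,\sigma\pi a_j]$ agrees with $c_{ij}$ modulo $I^2$, and
the $c'_{ij}$ also generate the nilpotent ideal $I$. Iterating
$A_\star=\sigma(R)+\sum A_\star\star c'_{ij}$, we find that $A_\star$ is spanned
over $\sigma(R)$ by finitely many products of the $c'_{ij}$. With (2), this gives
finite generation. It also shows that $\sigma(R)$ generates $A/M_3$ under the
non-commutative product, which gives the spanning set.
\end{proof}

\section{Lower central series components under localization}\label{sec:loc}
In this section $A$ is any algebra, $S\subset A$ is any multiplicative subset, and
$B=A[S\inv]$ is obtained by universally inverting $S$.

\begin{thm}\label{thm:loc}
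We have $A_\star[S\inv]\cong B_\star$, and the action map
$$A_\star[S\inv]\otimes_{A_\star}N_k(A)\to N_k(B),\qquad a\otimes v\mapsto a\star v,$$
is an isomorphism.
\end{thm}

The quotient $B/M_N(B)$ is universal among algebras under $A$ in which $S$ is
invertible and $M_N=0$. So replacing $A$ by $A/M_N$, with $N\geq k+2$, changes
neither side, and for the rest of the section we assume $M_N(A)=0$. We will use
the binomial formula:
\begin{equation}\label{eq:binom}
(\ad s)^r(p)=\sum_{j=0}^r(-1)^j\binom rj s^{r-j}ps^j.
\end{equation}
For $r=N$, $s\in S$ and $p\in A$, the left side vanishes. Thus $s^Np\in As$, and
$ps=0$ implies $s^Np=0$. These are the left Ore conditions (compare
\cite[Proposition 2.1.5]{K}). By Ore's theorem \cite[Chapter 10]{GW}, finitely
many elements of $B$ have a common left denominator, the functor $B\otimes_A-$ is
exact, and for a left $A$-module $E$ each element of the kernel or cokernel of
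$E\to B\otimes_AE$ is killed by some $s\in S$.

\begin{prop}\label{prop:ideals}
We have $M_k(B)=B\,M_k(A)$ for all $k$. In particular, $M_N(B)=0$.
\end{prop}
\begin{proof}
Given $b_1,\dots,b_k\in B$, choose $s\in S$ such that every $sb_i$ comes from $A$.
The $b_i$ lie in the subalgebra $C$ generated by $s\inv$ and the image of $A$. The
derivation $\ad s$ is nilpotent on these generators, so it is locally nilpotent on
$C$.

As a function of its $i$th entry, $[b_1,\dots,b_k]$ is a finite sum
$D(y)=\sum_\alpha p_\alpha yq_\alpha$ with $p_\alpha,q_\alpha\in C$. For large
$r$, formula \eqref{eq:binom} gives:
$$\sum_{j=0}^r(-1)^j\binom rj s^{r-j}D(s^jb_i)
=\sum_\alpha(\ad s)^r(p_\alpha)\,b_i\,q_\alpha=0.$$
Solving for the term $j=0$ expresses $[b_1,\dots,b_k]$ as a left $B$-linear
combination of brackets whose $i$th entry comes from $A$, and whose other entries
are unchanged. Doing this for $i=1,\dots,k$ in turn shows that
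$[b_1,\dots,b_k]\in B\,L_k(A)$. The opposite inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Let $E\to E'$ be either $N_k(A)\to N_k(B)$ or $A/M_3(A)\to B/M_3(B)$. As in
\cite{K,JO}, exactness and Proposition \ref{prop:ideals} give $E'=B\otimes_AE$.

It remains to pass from left multiplication $\lambda_s$ to
$\mu_s=\lambda_s-\frac12\ad s$. These operators act on $E$, on $E'$, and on the
kernel and cokernel of $E\to E'$. In each case $\ad s$ commutes with $\lambda_s$,
and $(\ad s)^N=0$. So $\mu_s$ is invertible on $E'$, and $\mu_s^N$ kills whatever
$\lambda_s$ kills. Thus $E'$ is an $A_\star[S\inv]$-module, and the kernel and
cokernel vanish after commutative localization at $S$. Hence
$A_\star[S\inv]\otimes_{A_\star}E\cong E'$.
\end{proof}

\section{Locally free algebras in formal coordinates}\label{sec:formal}
From now on $A$ is locally free of rank $n$. Abelianizing its completions shows
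that $X$ is smooth of dimension $n$. Maps out of a smooth algebra lift through
nilpotent ideals, so by Proposition \ref{prop:finite}(1) a splitting $\sigma$
exists. We fix one, and let $\nks(A)$ be the coherent sheaf attached to the
$R$-module $N_k(A)$. The first two subsections recall the objects on the other side
of the theorem.

\subsection{Globalization}
For background see \cite[Section 3]{BK}. Let $\Oh=\C[[t_1,\dots,t_n]]$, with
maximal ideal $\m_0$, automorphism group $G$, and Lie algebra of derivations
$W_n$. A \emph{formal coordinate system} at $x\in X$ is a homomorphism
$\psi:R\to\Oh$ which identifies $\Oh$ with the completion of $R$ at $x$. These form
a $G$-torsor $\MX$ over $X$, on which the coefficients of each $\psi(f)$ are
regular functions. Elements $\eta\in W_n$ and $\xi\in\Vect(X)$ give tangent vectors
$\eta\circ\psi$ and $\psi\circ\xi$ at $\psi$.

\begin{defn}
Let $V$ be a finitely generated $\Oh$-module with a compatible action of the
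Harish-Chandra pair $\langle G,W_n\rangle$. Its \emph{globalization} $\GL_X(V)$ is
the sheaf of flat sections of the associated bundle. Thus a section over $U$ is a
regular function $F:\mathcal M_U\to V$ such that
\begin{equation}\label{eq:flat}
F(g\circ\psi)=gF(\psi),\qquad dF(\eta\circ\psi)=\eta F(\psi)
\qquad(g\in G,\ \eta\in W_n).
\end{equation}
Functions and vector fields act by $(fF)(\psi)=\psi(f)F(\psi)$ and
$(\xi F)(\psi)=dF(\psi\circ\xi)$.
\end{defn}

We need one standard fact.

\begin{lem}\label{lem:fiber}
The sheaf $\GL_X(V)$ is a vector bundle. For $\psi$ a formal coordinate system at
$x$, the map $F\mapsto F(\psi)$ identifies its fiber at $x$ with $V/\m_0V$.
\end{lem}
\begin{proof}
The $\partial/\partial t_i$ define an integrable connection on $V$. A finitely
generated $\Oh$-module with integrable connection is $\Oh\otimes V_0$, where $V_0$
is its space of horizontal vectors \cite[Proposition 8.9]{Katz}.

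\'Etale coordinates $u_1,\dots,u_n$ on an affine open set $U$ give a section
$z\mapsto\psi_z$ of $\mathcal M_U$, with $\psi_z(u_i)=u_i(z)+t_i$. Restriction to
this section identifies $G$-equivariant functions with elements
$F\in\mathcal O(U)[[t]]\otimes V_0$, and flatness becomes
$\partial F/\partial u_i=\partial F/\partial t_i$. For each constant term
$F_0\in\mathcal O(U)\otimes V_0$ there is exactly one solution, namely
$\exp(\sum t_i\,\partial/\partial u_i)F_0$. So $F\mapsto F_0$ trivializes
$\GL_X(V)$ over $U$. This proves the claim for $\psi_x$, and equivariance gives it
for every $\psi$.
\end{proof}

\subsection{The free algebra on the formal disc}
We take $V=N_k(\Ah)$, the degree completion of $N_k(A_n)$. (Ideals of $\Ah$ are
understood to be closed; by Remark \ref{rem:closed} this makes no difference.) The
algebra $A_n$ has the graded splitting $\sigma_0(t_i)=t_i$, which extends to
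$\sigma_0:\Oh\to(\Ah)_\star$. By Proposition \ref{prop:finite}, $N_k(A_n)$ is a
finitely generated graded $\C[t]$-module. Hence $V$ is a finitely generated
$\Oh$-module, and
\begin{equation}\label{eq:free}
N_k(A_n)/(t_1,\dots,t_n)N_k(A_n)\xrightarrow{\ \sim\ }V/\m_0V.
\end{equation}

The action of $\langle G,W_n\rangle$ on $V$ is defined as follows \cite{EKM,JO}. By
\cite{FS}, the assignment $t_i\mapsto t_i$ identifies $\Ah/M_3$ with the even
forms on the formal disc, under the product $\omega\wedge\nu+d\omega\wedge d\nu$.
Here $\star$ is the wedge product, and $\sigma_0$ is the inclusion of functions.
So $G$ and $W_n$ act on $\Ah/M_3$ by automorphisms and derivations, and $\sigma_0$
is equivariant. Each of these operators lifts to $\Ah$, and by Lemma \ref{lem:M3}
its effect on $V$ does not depend on the lift.

By construction, the action of $\Oh$ on $V$ is $\langle G,W_n\rangle$-equivariant,
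and so is the multilinear map $P_{\sigma_0}:\Oh^m\to V$ for every $k$-word $P$.
This map also preserves total degree.

\subsection{The comparison isomorphism}
A vector field $\xi$ on $X$ is to act on $N_k(A)$ by the Leibniz rule:
\begin{equation}\label{eq:leibniz}
\xi\cdot P_\sigma(f_1,\dots,f_m)=\sum_iP_\sigma(f_1,\dots,\xi f_i,\dots,f_m).
\end{equation}
This is the action induced by any derivation of $A$ which restricts to $\xi$ on
$\sigma(R)\subset A/M_3$; for $(A_n,\sigma_0)$ it is the action of \cite{EKM}. That
it is well defined in general is part of the theorem.

\begin{thm}\label{thm:formal}
There is an isomorphism of vector bundles
$\varphi:\nks(A)\to\GL_X(N_k(\Ah))$, given on global sections by
\begin{equation}\label{eq:phi}
\varphi\big(P_\sigma(f_1,\dots,f_m)\big)(\psi)=P_{\sigma_0}(\psi f_1,\dots,\psi f_m).
\end{equation}
The action \eqref{eq:leibniz} is well defined, and
$N_k(A)\cong\Gamma(X,\GL_X(N_k(\Ah)))$ as
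$U(\Vect(X))\ltimes\mathcal O(X)$-modules.
\end{thm}

Local freeness enters through the following lemma.

\begin{lem}\label{lem:lift}
Let $\psi$ be a formal coordinate system at $x$, and let $u_1,\dots,u_n\in\m_x$
give a basis of $\m_x/\m_x^2$. Choose lifts $\tilde u_i\in A$ of $\sigma(u_i)$, and
$h_i\in\Ah$ of $\sigma_0\psi(u_i)$. Then there is a homomorphism $\Psi:A\to\Ah$
such that $\Psi(\tilde u_i)=h_i$, and $\Psi\sigma=\sigma_0\psi$ as maps
$R\to(\Ah)_\star$.
\end{lem}
\begin{proof}
Let $\n\subset A$ be the preimage of $\m_x$. Since $M_2\subset\n^2$, the
$\tilde u_i$ give a basis of $\n/\n^2$. The $\n$-adic completion of $A$ is a
completed free algebra, so they are free topological generators of it. The $h_i$
have no constant term, so $\tilde u_i\mapsto h_i$ defines $\Psi$. The homomorphisms
$\Psi\sigma$ and $\sigma_0\psi$ agree on $\C[u]:=\C[u_1,\dots,u_n]$, and both send
$\m_x^j$ to series of order at least $j$. As $R=\C[u]+\m_x^j$ for every $j$, they
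are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
For $v\in N_k(A)$ and $\psi\in\MX$, put $\varphi(v)(\psi):=\Psi(v)\in V$, with
$\Psi$ as in Lemma \ref{lem:lift}. Since $\Psi\sigma=\sigma_0\psi$, the map
$\varphi$ is $R$-linear and satisfies \eqref{eq:phi}. The elements
$P_\sigma(f_1,\dots,f_m)$ span $N_k(A)$, so $\varphi$ does not depend on the choice
of $\Psi$.

Each graded component of the right side of \eqref{eq:phi} is a polynomial in the
coefficients of the $\psi f_i$, and so is regular in $\psi$. Conditions
\eqref{eq:flat} hold because $P_{\sigma_0}$ is multilinear and equivariant. Thus
$\varphi$ is a map of coherent sheaves $\nks(A)\to\GL_X(V)$.

We claim that $\varphi$ is bijective on the fiber at each $x\in X$. Choose $u_i$
and $\tilde u_i$ as in Lemma \ref{lem:lift}, let $\psi$ be given by
$\psi(u_i)=t_i$, and take $h_i=t_i$. Define $\iota:A_n\to A$ by
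$\iota(t_i)=\tilde u_i$, so that $\iota\sigma_0(f)=\sigma(f(u))$ for $f\in\C[t]$.
We obtain maps:
$$N_k(A_n)/(t_1,\dots,t_n)N_k(A_n)\xrightarrow{\ \iota\ }
N_k(A)/\m_xN_k(A)\xrightarrow{\ \Psi\ }V/\m_0V.$$
The composite is the isomorphism \eqref{eq:free}, and by Lemma \ref{lem:fiber} the
second map is the fiber of $\varphi$. So it is enough to show that the first map is
onto. By Lemma \ref{lem:diff} and \eqref{eq:diff}, the class of
$P_\sigma(f_1,\dots,f_m)$ modulo $\m_xN_k(A)$ depends only on the $f_i$ modulo
$\m_x^{2k-1}$. We may therefore take all $f_i\in\C[u]$, and then
$P_\sigma(f_1,\dots,f_m)$ lies in the image of $\iota$. This proves the claim.

By Nakayama's lemma $\varphi$ is surjective. It splits, since its target is a
vector bundle on an affine scheme. Its kernel is then coherent with zero fibers,
and so vanishes.

Finally, differentiating \eqref{eq:phi} along $\psi\circ\xi$ gives
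$\sum_iP_{\sigma_0}(\psi f_1,\dots,\psi\xi f_i,\dots,\psi f_m)$. So the action of
$\Vect(X)$ on $\Gamma(X,\GL_X(V))$ corresponds under $\varphi$ to
\eqref{eq:leibniz}, which is therefore well defined.
\end{proof}

\begin{cor}
Let $A$ and $A'$ be locally free algebras with the same abelianization, and with
splittings $\sigma$ and $\sigma'$. Then
$P_\sigma(f_1,\dots,f_m)\mapsto P_{\sigma'}(f_1,\dots,f_m)$ is an isomorphism
$N_k(A)\cong N_k(A')$ of $U(\Vect(X))\ltimes\mathcal O(X)$-modules.
\end{cor}

We close with two comments on the conventions in the theorem.

\begin{rem}\label{rem:closed}
The ideal $M_k(\Ah)$, defined purely algebraically, already equals the closure
$\overline J$ of $J=M_k(A_n)$. Indeed, the quotient of $A_n$ by the finitely many
brackets $[t_{i_1},\dots,t_{i_k}]\in J$ is the enveloping algebra of a finite
dimensional Lie algebra, hence Noetherian. So the two-sided ideal $J$ has finitely
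many homogeneous generators $e_\alpha$. The identities $aeb=bae+[ae,b]$ and
$[ab,e]=[a,be]+[b,ea]$ give $J=\sum A_ne_\alpha+\sum[t_i,J]$. Completing degree by
degree, we get $\overline J\subset M_k(\Ah)+[\Ah,\overline J]$, and iterating this
gives $\overline J\subset M_k(\Ah)$. The other inclusion holds by continuity.
\end{rem}

\begin{example}\label{ex:choice}
Consider the automorphism of $A_5$ which sends $t_1$ to $t_1+[t_2,t_3]$ and fixes
the other generators. It is the identity on $R$. In $N_2(A_5)$ it fixes
$[t_4,t_5]$, but it changes $t_1[t_4,t_5]$ by $[t_2,t_3][t_4,t_5]$, which
corresponds to a non-zero $4$-form. So the $R$-module structure on $N_k(A)$ depends
on $\sigma$, although by the corollary its isomorphism class does not. For the same
reason, the lift $\Psi$ in Lemma \ref{lem:lift} must be prescribed modulo $M_3$,
and not only modulo $M_2$.
\end{example}

\end{document}
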